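\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, mathtools}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\pet}{\operatorname{pet}}
\newcommand{\PET}{\operatorname{PET}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\acc}{\operatorname{lim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Accumulation points of pseudo-effective thresholds]{Accumulation points of pseudo-effective thresholds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

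\begin{abstract}
We give a short proof of the theorem of Han and Li that every $k$-th accumulation point of pseudo-effective thresholds in dimension $n$ comes from a numerically trivial pair of dimension at most $n-k$. The proof rests on a uniform lower bound for log discrepancies, valid on any compact interval free of lower-dimensional thresholds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Thresholds in birational geometry tend to accumulate only at thresholds of smaller dimension. For log canonical thresholds this was proved, for suitable coefficient sets, by Hacon, McKernan and Xu, together with the ascending chain condition (ACC) \cite{HMX14}.

\medskip

The pseudo-effective threshold is a global counterpart of the log canonical threshold. For a projective lc pair $(X,\Delta)$ and a nef and big Cartier divisor $M$, it is
\[
\pet(X,\Delta;M)\coloneqq\inf\{t\geq 0\mid K_X+\Delta+tM \text{ is pseudo-effective}\}.
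\]
Fujita \cite{Fuj96} made two conjectures about these numbers. The first concerns the ACC, and is treated in \cite{DC16, DC17, HL17}. To state the second, write $\acc^1 S$ for the set of accumulation points of $S\subseteq\Rr$, and put $\acc^k S=\acc^1(\acc^{k-1}S)$.

\begin{conjecture}[{\cite[(3.7)]{Fuj96}}]
Let $\PET_n$ be the set of thresholds for which $(X,\Delta)$ is log smooth of dimension $n$, $\Delta$ is reduced and $M$ is ample. Then $\acc^k(\PET_n)\subseteq[0,n-k]$ for $1\leq k\leq n$.
\end{conjecture}

For $I\subseteq[0,1]$, let $I_+$ consist of $0$ and all finite sums of elements of $I$ that do not exceed $1$. Let $\PET_n(I)$ be the set of all $\pet(X,\Delta;M)$, where $(X,\Delta)$ is lc of dimension $n$ with coefficients in $I$, and $M$ is nef, big and Cartier. This paper gives a simpler proof of the following theorem of Han and Li.

\begin{theorem}[{\cite[Theorem 1.2]{HL18}}]\label{thm: main}
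Suppose that $I=I_+$ is a DCC set which contains $1$ and has no accumulation point other than $1$. Then
\[
\acc^k(\PET_n(I))\subseteq K_{n-k}(I)\qquad\text{for } 1\leq k\leq n.
\]
\end{theorem}

The sets $K_d(I)$ are recalled in Section \ref{subsec: characterization}. For $d\geq1$, their elements are the parameters $c$ of certain generalized klt pairs with $K_X+B+cM_X\equiv0$, $\rho(X)=1$ and $\dim X\leq d$.

\medskip

The argument of \cite{HL18} is modelled on \cite[\S 11]{HMX14}, as are the related arguments in \cite{Nak16, Liu18, Li18, Che20}. It follows a monotone sequence of thresholds down the dimensions. To make this induction work, it proves a stronger statement, about sequences of pairs with an extra boundary whose coefficients tend to $1$. Passing from lc pairs to klt pairs takes another induction, and the case $M\equiv0$ is quoted from \cite[Lemma 11.4, Proposition 11.7]{HMX14}.

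We work instead in the complement of the lower-dimensional thresholds. We define closed sets $T_0\subseteq T_1\subseteq\cdots$ with $\PET_n(I)\subseteq T_n$, and prove one estimate (Proposition \ref{prop: gap}): \emph{on a compact interval disjoint from $T_{n-1}$, the $n$-dimensional numerically trivial pairs of Picard number one have log discrepancies at least some $\epsilon>0$.} This gives both halves of the theorem. The pairs are generalized klt, so $T_n\subseteq K_n(I)$. Their underlying varieties are bounded, so $\acc^1T_n\subseteq T_{n-1}$. No sequence of pairs or strengthened induction is needed, and the case $M\equiv0$ requires no separate treatment.

The deep results that we cite are the minimal model program (MMP), the two ACC theorems of \cite{BZ16}, and the boundedness of Fano varieties \cite{Bir21}. All are also used in \cite{HL18}. We use no earlier theorem on accumulation points, but we do borrow several ideas. The reduction of log canonical thresholds to numerically trivial pairs is found in \cite{MP04, HMX14}. Extracting a divisor of small log discrepancy, and using ACC to raise its coefficient to $1$, comes from \cite[Proposition 11.7]{HMX14} and its adaptation in \cite{HL18}. The use of generalized pairs for this problem is due to \cite{HL17, HL18}. Treating coefficients as affine functions of the parameter follows Nakamura \cite[\S3]{Nak16}; see also \cite{Che20}.

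\medskip

The theorem has the following consequence.

\begin{proposition}\label{prop: bound}
If $I\subseteq[0,1]$ has no accumulation point other than $1$, then for $1\leq k\leq n$ every element of $\acc^k(\PET_n(I))$ is at most $\max\{1,2(n-k)\}$.
\end{proposition}

The cases $k=n-1,n$ are \cite[Proposition 1.3]{HL18}. For ample $M$, Li \cite{Li18} obtained the sharp bound $n-k+1$.

\medskip

Section \ref{sec: preliminaries} states the results that we quote. Section \ref{sec: accumulation} proves Theorem \ref{thm: main} and then deduces Proposition \ref{prop: bound}.

\section{Preliminaries}\label{sec: preliminaries}

All varieties are projective over $\mathbb{C}$, and $\Nn=\{1,2,\dots\}$. A set of real numbers is DCC (resp.\ ACC) if it contains no infinite strictly decreasing (resp.\ increasing) sequence. For standard terminology and the negativity lemma, see \cite{KM98}.

\subsection{Generalized polarized pairs}\label{subsec: pairs}

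Following \cite{BZ16}, a \emph{generalized pair} $(X,B+M_X)$ is given by a normal variety $X$, an $\Rr$-divisor $B\geq0$, a birational morphism $h\colon W\to X$ and a nef $\Rr$-Cartier divisor $M$ on $W$. Here $M_X=h_*M$, and $K_X+B+M_X$ is required to be $\Rr$-Cartier. We freely pull $M$ back to higher models. Thus $M_Y$ is defined on every birational model $Y$ of $X$, and we always take $h$ to be a log resolution of $(X,B)$. Write
\begin{equation}\label{eq: pullback}
K_W+B_W+M=h^*(K_X+B+M_X).
\end{equation}
The \emph{log discrepancy} of a prime divisor $E\subset W$ is $1-\mult_EB_W$. The pair is \emph{generalized lc} (resp.\ \emph{generalized klt}) if all log discrepancies are nonnegative (resp.\ positive). It suffices to check this on one log resolution.

Let $F$ be a general fibre of a contraction $X\to Z$ with $\dim Z<\dim X$. Restricting \eqref{eq: pullback} gives a generalized pair on $F$, which is generalized lc if the original one is. By generic smoothness, distinct components of $B$ restrict to reduced divisors without common components.

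\subsection{Generalized adjunction}\label{subsec: adjunction}

Suppose that $X$ is $\Qq$-factorial of dimension at least $2$, and that $B=S+\sum b_jB_j$ with $S$ and the $B_j$ distinct prime divisors. Let $\nu\colon S^\nu\to S$ be the normalization, and let $p\colon S_W\to S^\nu$ be the morphism from the strict transform of $S$. Restricting \eqref{eq: pullback} to $S_W$ defines a generalized pair on $S^\nu$ with nef part $M|_{S_W}$ and adjoint divisor $\nu^*(K_X+B+M_X)$. Its boundary is
\begin{equation}\label{eq: adjunction}
p_*\big((B_W-S_W)|_{S_W}\big)=\Diff_{S^\nu}(0)+\sum b_j\,\nu^*B_j+p_*(G|_{S_W}),
\end{equation}
where $G=h^*M_X-M$ is exceptional, and effective by the negativity lemma. If the pair on $X$ is generalized lc, so is the pair on $S^\nu$ \cite[Definition 4.7, Remark 4.8]{BZ16}.

We also use the classical description of the different (\cite[Proposition 3.9]{Sho92}, \cite[Proposition 16.6]{Kol92}). If $(X,S)$ is lc and $V\subset S^\nu$ is a prime divisor, then $\mult_V\Diff_{S^\nu}(0)$ is either $1$ or $\frac{r-1}{r}$ with $r\in\Nn$. In the second case, $rD$ is Cartier at the generic point of $\nu(V)$ for every integral Weil divisor $D$ on $X$.

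\subsection{MMP for generalized polarized pairs}

\begin{lemma}[{\cite[Lemmas 4.4(1) and 4.6]{BZ16}}]\label{lem: MMP}
Let $(X,B+M_X)$ be generalized lc, with $X$ $\Qq$-factorial and klt.
\begin{enumerate}
\item If $K_X+B+M_X$ is not pseudo-effective, some MMP for it ends with a Mori fibre space $g\colon Y\to Z$. Thus $\dim Z<\dim Y$, $\rho(Y/Z)=1$, the pair $(Y,B_Y+M_Y)$ is generalized lc, and $-(K_Y+B_Y+M_Y)$ is $g$-ample.
\item If $E$ is exceptional over $X$ and has log discrepancy less than $1$, there is a birational morphism $\pi\colon Y\to X$ whose only exceptional divisor is $E$, and $-E$ is $\pi$-ample.
\end{enumerate}
In both cases $Y$ is $\Qq$-factorial and klt.
\end{lemma}

To see that $Y$ is klt, multiply $B$ and $M$ by $1-\delta$ with $0<\delta\ll1$. The pair becomes generalized klt, the finitely many steps in (1) remain negative, and the log discrepancy in (2) remains less than $1$. So the $\Qq$-factorial variety $Y$ carries a generalized klt pair, and hence is klt. Note also that in (1), every pseudo-effective divisor on $Y$ is $g$-nef and every big divisor is $g$-ample.

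Every ordinary lc pair $(X,\Delta)$ has a \emph{dlt modification} \cite[Theorem 10.4]{Fuj11}. We need only that this is a birational morphism from a $\Qq$-factorial klt variety whose exceptional divisors have log discrepancy $0$ for $(X,\Delta)$.

\subsection{ACC and boundedness results}

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{BZ16}}]\label{thm: ACC}
Fix $n\in\Nn$, $a>0$ and a DCC set $\Lambda\subseteq[0,1]$. Consider generalized lc pairs $(X,B+aM_X)$ of dimension at most $n$, where $B$ has coefficients in $\Lambda$, $M$ is nef and Cartier, and $M_X$ is $\Qq$-Cartier.
\begin{enumerate}
\item The numbers $\sup\{s\mid (X,B+sS+aM_X)\text{ is generalized lc}\}$, for all such pairs and all reduced $\Qq$-Cartier divisors $S\neq0$, form an ACC set.
\item If $K_X+B+aM_X\equiv0$, the coefficients of $B$ lie in a finite set depending only on $n,a,\Lambda$.
\end{enumerate}
\end{theorem}

In (2) we allow $M\equiv0$, since then $M=h^*M_X$ and the nef part can be dropped. We use the theorem only in the following form.

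\begin{corollary}\label{cor: ACC}
Given $n,a,\Lambda$ as above, there is $\epsilon\in(0,1)$ with the following property. Let $(X,(1-\alpha)S+B+aM_X)$ be generalized lc of dimension at most $n$, with $B$ and $M$ as above and $0\leq\alpha<\epsilon$. Assume that $S\neq0$ is reduced and $\Qq$-Cartier, and shares no component with $B$. Then
\begin{enumerate}
\item $(X,S+B+aM_X)$ is generalized lc, and
\item if $K_X+(1-\alpha)S+B+aM_X\equiv0$, then $\alpha=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
An ACC set misses $(1-\epsilon,1)$ for small $\epsilon$, which gives (1). If (2) failed for every $\epsilon$, there would be examples with $\alpha_i$ strictly decreasing to $0$. This contradicts Theorem \ref{thm: ACC}(2) for the DCC set $\Lambda\cup\{1-\alpha_i\}_i$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.1]{Bir21}}]\label{thm: BAB}
Fix $n\in\Nn$ and $\epsilon>0$. The $n$-dimensional varieties $X$ that carry an $\epsilon$-lc pair $(X,\Delta)$ with $-(K_X+\Delta)$ nef and big are bounded. In particular, there is $v=v(n,\epsilon)$ such that each of them has a very ample divisor $H$ with $-K_X\cdot H^{n-1}\leq v$.
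\end{theorem}

\section{Accumulation points of pseudo-effective thresholds}\label{sec: accumulation}

\subsection{A characterization of $k$-th accumulation points}\label{subsec: characterization}

Fix $I$ as in Theorem \ref{thm: main}. Then $0,1\in I$, and $I\cap[0,1-\epsilon]$ is finite for each $\epsilon>0$. We first recall the sets of \cite{HL18}. Put
\begin{align*}
D(I)&=\{\tfrac{m-1+f}{m}\mid m\in\Nn,\ f\in I\},\\
D_c(I)&=\{\tfrac{m-1+f+kc}{m}\leq1\mid m,k\in\Nn,\ f\in I\},\\
K_0(I)&=\{\tfrac{1-f}{m}\mid m\in\Nn,\ f\in I\}.
\end{align*}
For $d\geq1$, a number $c\geq0$ belongs to $K_d(I)$ if there is a generalized klt pair $(X,B+cM_X)$ such that
\begin{itemize}
\item $\dim X\leq d$, $\rho(X)=1$ and $K_X+B+cM_X\equiv0$;
\item $M$ is nef and Cartier, and $M_X$ is $\Qq$-Cartier;
\item the coefficients of $B$ lie in $D(I)\cup D_c(I)$, and one of them lies in $D_c(I)$ if $M\equiv0$.
\end{itemize}

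The set $K_0(I)$ is closed, because it contains $0$ and has finitely many elements above any positive number. Also $K_0(I)\subseteq K_1(I)$. Indeed, $\frac{1-f}{m}$ is realized on $\Pp^1$ with $\deg M=m$ and boundary coefficients $(\frac12,\frac12,f)$ if $f<1$, or $(\frac12,\frac12,\frac12,\frac12)$ if $f=1$.

\medskip

Call a function of $t$ \emph{admissible} if it has the form
\[
b(t)=\frac{m-1+f+kt}{m},\qquad m\in\Nn,\quad f\in I,\quad k\in\Zz_{\geq0}.
\]
For example, $0$, $1$ and $t$ are admissible.

\begin{lemma}[{cf.\ \cite[Lemma 4.4]{MP04}}]\label{lem: admissible}
Let $u>0$.
\begin{enumerate}
\item If $\sigma$ is a finite sum of admissible functions and $\sigma(u)\leq1$, then $\frac{r-1+\sigma}{r}$ is admissible for every $r\in\Nn$. In particular, so is $\sigma$.
\item If $b$ is admissible and nonconstant, and $b(u)=1$, then $u\in K_0(I)$.
\item For each $\epsilon>0$, only finitely many admissible $b$ satisfy $b(u)\leq1-\epsilon$. In particular, $D(I)\cup D_u(I)$ is DCC.
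\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\sigma(0)=1$, then $\sigma$ is the constant $1$. Otherwise $\sigma(0)<1$, so at most one summand has denominator $m\geq2$. Over that denominator, $\sigma=\frac{m-1+f+kt}{m}$, where $f<1$ is a sum of elements of $I$. Hence $f\in I$, and $\frac{r-1+\sigma}{r}=\frac{rm-1+f+kt}{rm}$.

(2) We have $u=\frac{1-f}{k}$.

(3) The inequality reads $m\epsilon+f+ku\leq1$, which leaves finitely many choices of $m,f,k$.
\end{proof}

\begin{definition}
A \emph{linear pair} on a normal variety $X$ of positive dimension consists of a divisor $B(t)=\sum b_j(t)B_j$, with distinct prime $B_j$ and admissible $b_j$, and a nef Cartier divisor $M$ on a resolution $h\colon W\to X$, such that
\[
L(t)\coloneqq K_X+B(t)+tM_X
\]
is $\Rr$-Cartier for all $t$. Its \emph{slope} is the divisor $P$ with $L(t)=L(0)+tP$. For a prime divisor $E$ over $X$ and $t\geq0$, let $A_E(t)$ be its log discrepancy for $(X,B(t)+tM_X)$. The linear pair is \emph{lc at $u$} if $A_E(u)\geq0$ for all $E$.
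\end{definition}

The divisor $h^*P-M$ has effective push-forward, so it is effective by the negativity lemma. Therefore
\[
A_E(t)=A_E(0)-t\mult_E(h^*P-M)
\]
is a \emph{nonincreasing affine function}. In particular, a linear pair that is lc at $u$ is lc on all of $[0,u]$.

\begin{definition}
A number $c>0$ is an \emph{$n$-dimensional threshold} if there is a linear pair of dimension $n$ which is lc at $c$, has big slope, and satisfies
\[
c=\min\{t\geq0\mid L(t)\text{ is pseudo-effective}\}.
\]
Let $T_n$ be the closure of the union of $K_0(I)$ with the set of thresholds of dimension at most $n$.

A \emph{Fano model of $c>0$} is a linear pair on a $\Qq$-factorial klt variety of Picard number one which is lc at $c$, has ample slope, and satisfies $L(c)\equiv0$. Let $R_n$ be the set of numbers having an $n$-dimensional Fano model.
\end{definition}

Thus $T_0=K_0(I)$. Moreover,
\begin{equation}\label{eq: PET in T}
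\PET_n(I)\subseteq T_n.
\end{equation}
Indeed, $0\in T_0$, and a triple $(X,\Delta;M)$ in the definition of $\PET_n(I)$ gives a linear pair with $B(t)=\Delta$ and slope $M$, for which all the $A_E$ are constant and nonnegative.

\begin{lemma}\label{lem: descent}
Suppose that a linear pair on a $\Qq$-factorial $n$-fold $X$ is lc at $u>0$. Let $g\colon X\to Z$ be a contraction such that $L(u)\equiv_Z0$ and $P$ is $g$-ample. Then $u\in T_{n-1}$ in each of the following cases:
\begin{enumerate}
\item $0<\dim Z<n$;
\item some prime divisor $S$ has constant coefficient $1$ in $B(t)$, and either $Z$ is a point or $\dim g(S)<n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a general fibre $F$ we get a linear pair which is lc at $u$, with $P|_F$ ample and $L(t)|_F\equiv(t-u)P|_F$. Its threshold is $u$.

(2) Write $B(t)=S+\sum b_j(t)B_j$. If $n=1$, then $Z$ is a point and $X=\Pp^1$. The nonconstant function $\sum b_j(t)+t\deg M$ takes the value $1$ at $u$, so $u\in K_0(I)$ by Lemma \ref{lem: admissible}(1) and (2).

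Let $n\geq2$. We claim that adjunction gives a linear pair on $S^\nu$. Put $G=h^*M_X-M$. By \eqref{eq: adjunction}, a prime divisor $V\subset S^\nu$ has coefficient
\[
\beta(t)=\mult_V\Big(\Diff_{S^\nu}(0)+\sum b_j(t)\,\nu^*B_j+t\,p_*(G|_{S_W})\Big).
\]
The pair on $S^\nu$ is generalized lc for $t=u$, so $\beta(0)\leq\beta(u)\leq1$. If $V$ has coefficient $1$ in the different, then $\beta$ is the constant $1$. Otherwise that coefficient is $\frac{r-1}{r}$, and $rB_j$ and $rM_X$ are Cartier near the generic point of $\nu(V)$. Since $M$ is Cartier, so is $rG$ over that neighbourhood. Hence
\[
\beta(t)=\frac{r-1+\sum d_jb_j(t)+et}{r}\qquad\text{with } d_j,e\in\Zz_{\geq0},
\]
which is admissible by Lemma \ref{lem: admissible}(1). This proves the claim.

A general fibre of the Stein factorization of $S^\nu\to Z$ has dimension between $1$ and $n-1$. Restricting to it, we conclude as in (1).
\end{proof}

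We will twice use the following construction. Suppose that a linear pair on a $\Qq$-factorial klt variety $X$ is lc at $u$, and that $S$ is a prime divisor over $X$ with $A_S(u)<1$. Let $\pi\colon X'\to X$ be the identity if $S$ lies on $X$, and the extraction of Lemma \ref{lem: MMP}(2) otherwise. Give $S$ the constant coefficient $1$, and keep $M$ and all other coefficients. The result is a linear pair on $X'$ with
\begin{equation}\label{eq: extraction}
L'(t)=\pi^*L(t)+A_S(t)S.
\end{equation}

\begin{lemma}\label{lem: lc}
Let $0<a\leq c$ with $[a,c]\cap T_{n-1}=\emptyset$. If a linear pair on a $\Qq$-factorial klt $n$-fold $X$ is lc at $a$, then it is lc at $c$. Moreover, if $A_S(c)=0$ for a prime divisor $S$ over $X$, then $A_S$ is identically zero.
\end{lemma}

\begin{proof}
Being lc is decided by finitely many functions $A_E$ on one log resolution. So there is a largest $u\in[a,c]$ at which the pair is lc, and if either assertion fails, some $S$ has $A_S(t)=\lambda(u-t)$ with $\lambda>0$.

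If $S$ lies on $X$, then $u\in K_0(I)$ by Lemma \ref{lem: admissible}(2). Otherwise, form the linear pair \eqref{eq: extraction}. We have $L'(u)=\pi^*L(u)$, so it is lc at $u$, and its slope $\pi^*P-\lambda S$ is $\pi$-ample. Lemma \ref{lem: descent}(2) then applies to $\pi$. In both cases $u\in T_{n-1}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem: Fano}
For $n\geq1$, we have $T_n\subseteq T_{n-1}\cup\overline{R_n}$.
\end{lemma}

\begin{proof}
The right side is closed, so it suffices to treat an $n$-dimensional threshold $c\notin T_{n-1}$. Take a linear pair that defines $c$, and a dlt modification of the ordinary lc pair $(X,B(0))$. Each exceptional divisor satisfies $0=A_E(0)\geq A_E(c)\geq0$, so it has constant coefficient $1$ in the pullback of the linear pair. Thus we may assume that $X$ is $\Qq$-factorial and klt.

Choose $a\in(0,c)$ with $[a,c]\cap T_{n-1}=\emptyset$. Since $L(a)$ is not pseudo-effective, an MMP for it ends with a Mori fibre space $g\colon Y\to Z$. The induced linear pair on $Y$ is lc at $a$, hence at $c$ by Lemma \ref{lem: lc}. Its slope is big, hence $g$-ample. Since $-L_Y(a)$ is $g$-ample and $L_Y(c)$ is pseudo-effective, $L_Y(u)\equiv_Z0$ for some $u\in(a,c]$. By Lemma \ref{lem: descent}(1), $Z$ is a point, so $u\in R_n$. Letting $a$ tend to $c$ gives $c\in\overline{R_n}$.
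\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop: gap}
Let $0<a\leq a'$ with $[a,a']\cap T_{n-1}=\emptyset$. There is $\epsilon>0$ such that every $n$-dimensional Fano model of every $c\in[a,a']$ satisfies $A_S(c)\geq\epsilon$ for all prime divisors $S$ over it.
\end{proposition}

\begin{proof}
Take $\epsilon$ from Corollary \ref{cor: ACC} for $n$, $a$ and $\Lambda=D(I)\cup D_a(I)$. Suppose that $\alpha\coloneqq A_S(c)<\epsilon$ for a divisor $S$ over a Fano model $X$ of $c$. We will find an element of $T_{n-1}$ in $[a,c]$.

\medskip

\noindent Step 1. We construct a Mori fibre space on which $S$ is relatively ample.

Form the linear pair \eqref{eq: extraction} on $X'$, with boundary $B'(t)$. We have $L'(c)-\alpha S=\pi^*L(c)\equiv0$, and $(X',B'(c)-\alpha S+cM_{X'})$ is generalized lc. Removing $S$ from its boundary leaves a generalized lc pair with adjoint divisor
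\[
L'(c)-S\equiv-(1-\alpha)S,
\]
which is not pseudo-effective. An MMP for this divisor ends with a Mori fibre space $g\colon Y\to Z$. By the negativity lemma, the map $X'\dashrightarrow Y$ is crepant for the numerically trivial divisor $L'(c)-\alpha S$. Therefore
\[
L_Y(c)\equiv\alpha S_Y,
\]
the pair $(Y,B_Y(c)-\alpha S_Y+cM_Y)$ is generalized lc, and $S_Y$ is $g$-ample. In particular, $S$ is not contracted.

This pair stays generalized lc when $c$ is lowered to $a$. By Corollary \ref{cor: ACC}(1), the linear pair on $Y$, in which $S_Y$ has coefficient $1$, is lc at $a$. By Lemma \ref{lem: lc}, it is lc at $c$.

\medskip

\noindent Step 2. We find $u\in[a,c]$ with $L_Y(u)\equiv_Z0$.

Since $\rho(Y/Z)=1$, there is an affine function $\ell$ with
\[
L_Y(t)\equiv_Z\ell(t)S_Y,\qquad \ell(c)=\alpha.
\]
The slope $P_Y$ is the sum of an effective divisor and the push-forward of a nef divisor. So it is pseudo-effective, and $\ell$ is nondecreasing.

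Suppose that $\ell(a)>0$. Then $0<\ell(a)\leq\alpha<\epsilon$, and the generalized lc pair $(Y,B_Y(a)-\ell(a)S_Y+aM_Y)$ is numerically trivial over $Z$. Its restriction to a general fibre contradicts Corollary \ref{cor: ACC}(2). Hence $\ell(a)\leq0\leq\ell(c)$, and $\ell(u)=0$ for some $u\in[a,c]$.

\medskip

\noindent Step 3. We show that $P_Y$ is $g$-ample, and conclude.

If $\alpha>0$, this follows from $\ell(a)<\ell(c)$. If $\alpha=0$, then $A_S$ is identically zero by Lemma \ref{lem: lc} applied to $X$. By \eqref{eq: extraction}, the slope on $X'$ is then $\pi^*P$. So $P_Y$ is big, and hence $g$-ample.

Now apply Lemma \ref{lem: descent} to $g$, using (1) if $\dim Z>0$ and (2) if $Z$ is a point. It gives $u\in T_{n-1}$, a contradiction.
\end{proof}

\begin{corollary}\label{cor: finite}
Let $0<a\leq a'$ with $[a,a']\cap T_{n-1}=\emptyset$. Then $R_n\cap[a,a']$ is a finite subset of $K_n(I)$.
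\end{corollary}

\begin{proof}
Take $\epsilon$ from Proposition \ref{prop: gap}, and an $n$-dimensional Fano model of $c\in[a,a']$. Then $(X,B(c)+cM_X)$ is generalized klt. If $M\equiv0$, some $b_j$ is nonconstant because $P$ is ample, and then $b_j(c)\in D_c(I)$. Thus $c\in K_n(I)$.

Since $A_E(0)\geq A_E(c)\geq\epsilon$, the pair $(X,B(0))$ is $\epsilon$-lc. Also $-(K_X+B(0))\equiv cP$ is ample. Take $H$ and $v$ from Theorem \ref{thm: BAB}, and put $\deg D=D\cdot H^{n-1}$. Then
\begin{equation}\label{eq: degree}
\deg B(0)+c\deg P=\deg(-K_X)\in\Zz\cap[0,v].
\end{equation}
The numbers $\deg B_j$ and $\deg M_X=M\cdot(h^*H)^{n-1}$ are nonnegative integers. Since $b_j(a)\leq b_j(c)\leq1-\epsilon$, the functions $b_j$ belong to a fixed finite set, by Lemma \ref{lem: admissible}(3). So $\deg B(0)$ and $\deg P$ are nonnegative integer combinations of finitely many fixed positive numbers. They are at most $v$ and $v/a$ respectively, and therefore take finitely many values. As $\deg P>0$, equation \eqref{eq: degree} leaves finitely many possibilities for $c$.
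\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $n\geq1$. The set $T_{n-1}$ is closed and contains $0$. So each point of $[0,\infty)\setminus T_{n-1}$ has a neighbourhood $[a,a']$ to which Corollary \ref{cor: finite} applies. It follows that
\[
\acc^1R_n\subseteq T_{n-1}\qquad\text{and}\qquad R_n\subseteq T_{n-1}\cup K_n(I).
\]
By the first inclusion and Lemma \ref{lem: Fano}, $T_n\subseteq T_{n-1}\cup R_n$. Hence
\[
\acc^1T_n\subseteq T_{n-1}\qquad\text{and}\qquad T_n\subseteq T_{n-1}\cup K_n(I).
\]
Since $T_0=K_0(I)\subseteq K_1(I)\subseteq\cdots$, we get $T_d\subseteq K_d(I)$ for all $d\geq0$. Together with \eqref{eq: PET in T}, this gives
\[
\acc^k(\PET_n(I))\subseteq\acc^kT_n\subseteq T_{n-k}\subseteq K_{n-k}(I).\qedhere
\]
\end{proof}

\subsection{An application}

We bound $K_d(I)$ using an observation from \cite[\S3]{BZ16}: a nef Cartier divisor with a large coefficient is trivial on every step of an MMP.

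\begin{proof}[Proof of Proposition \ref{prop: bound}]
The set $I$ has finitely many elements below any number less than $1$, and so does $(I\cup\{1\})_+$. We may therefore assume that $I$ is as in Theorem \ref{thm: main}. Since $K_0(I)\subseteq[0,1]$, it suffices to prove that $c\leq2d$ for each $d$-dimensional pair $(X,B+cM_X)$ in the definition of $K_d(I)$, $d\geq1$.

Suppose that $c>2d$, and fix $t\in(2d,c)$. Then $D_c(I)=\emptyset$, so $M\not\equiv0$. On a log resolution $h\colon W\to X$, let $\Gamma$ be the positive part of $B_W$. The pair $(W,\Gamma)$ is klt, and $K_W+\Gamma+cM$ is numerically equivalent to an effective exceptional divisor. For $H$ ample on $X$, the divisor $h^*H$ is nef and big, so
\[
(K_W+\Gamma+tM)\cdot(h^*H)^{d-1}=-(c-t)\,M\cdot(h^*H)^{d-1}<0.
\]
Hence an MMP for $K_W+\Gamma+tM$ ends with a Mori fibre space.

Its first extremal ray is $(K_W+\Gamma)$-negative. By Kawamata's length bound \cite{Kaw91}, the ray is spanned by a curve $C$ with $-(K_W+\Gamma)\cdot C\leq2d$. Since $t>2d$, the nonnegative integer $M\cdot C$ is zero. By the contraction theorem, $M$ remains nef and Cartier on the next model, and the ordinary pair remains klt. The same argument thus applies to every ray, including the last. So the push-forward of $K_W+\Gamma+cM$ is negative on the fibres of the Mori fibre space. This is impossible, since it is pseudo-effective.
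\end{proof}

\end{document}
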